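\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CF}{{\cal F}}
\newcommand{\LF}{\Lambda_{\cal F}}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\tev}{\,{\rm TeV}}
\DeclareMathOperator{\osc}{osc}

\title{The Higgs Mass and the Spectrum of New Physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a tuning of one part in $\CF$, the usual naturalness argument
places the cutoff of the standard model below
$\LF\simeq0.7\sqrt{\CF}\tev$. We turn this estimate into one-loop
inequalities for the masses $M_1\le\dots\le M_n$ of a general weakly
coupled completion, with any number of scalars, fermions and vectors
and any couplings and mixings. A sum rule shows that when the quadratic
divergence cancels, the dimensionally regularized Higgs mass parameter
must run by at least the Veltman coefficient times $M_1^2$. If tuning
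is measured by this running, then $M_1\le\LF$, and equality is
attained. If it is measured with a momentum cutoff, the constrained
quantity is a sum of inverse masses. For a finite completion we find
$\sum_{i<n}1/M_i\ge1/\LF$, which is optimal up to one term of the sum
for every nondegenerate spectrum.
\end{abstract}

\section{Introduction}

More than a decade after its discovery, the Higgs boson still behaves
as the minimal standard model predicts. Its mass, $m_h=125\gev$, is
accurately known, and no heavier new particle has been found. The main
theoretical reason to expect one at an accessible energy is still the
sensitivity of the Higgs mass parameter to radiative corrections.

Kolda and Murayama~\cite{km} gave this expectation its standard
quantitative form. They cut off the standard model loops at a scale
$\Lambda$, included the leading logarithmic correction to Veltman's
coefficient~\cite{veltman,ej}, and limited the cancellation against the
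tree-level mass. For $m_h=130\gev$ and a tuning of 10\% they obtained
$\Lambda<2.3\tev$. They noted that $\Lambda$ corresponds only roughly
to the mass of a particle.

A collider, however, searches for particles, and the step from a cutoff
to a mass is open to two objections. The first is that power
divergences depend on the regulator~\cite{bl} and are absent in
dimensional regularization~\cite{fps}. The second was stressed by
Casas, Espinosa and Hidalgo~\cite{ceh}: new particles already
contribute at loop momenta below their masses, and their logarithmic
and finite contributions could cancel among themselves. These authors
concluded that the cutoff estimate is usually conservative, but that
anything more precise requires a specific model.

The relation between cutoff and mass is known in several special cases.
Masina, Nardini and Quir\'os~\cite{mnq} showed that degenerate
superpartners reproduce Veltman's expression with $\Lambda$ equal to
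their common mass. Farina, Perelstein and Rey-Le Lorier~\cite{fpr}
studied one and two top partners, and found that couplings of opposite
sign can reduce the tuning. Many partners with identical couplings were
considered in~\cite{many}, and general conditions for the cancellation
of divergences in~\cite{sumrules}. For a composite Higgs, bounds on
partner masses follow when a few resonances saturate the
correlators~\cite{pr,comp}. For more general form factors the tuning
depends on the shape as well as on the threshold, and has been explored
by numerical fits~\cite{bbw}.

In this letter we treat all finite spectra at once, with no assumption
on the signs or sizes of the couplings. We obtain one inequality in
dimensional regularization, which answers the first objection, and one
with a momentum cutoff, which answers the second. We also show that
their constants cannot be improved. The results are exact statements
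about the one-loop potential.

We begin by recalling the cutoff estimate and adding heavy particles to
it. We then derive a sum rule for the running mass. Next we return to
the cutoff and bound the least tuning allowed by a given spectrum from
both sides. We end with supersymmetric and composite examples.

\section{The Standard Estimate}

\subsection{The Cutoff Argument}

We write $V_0=\mu^2|\phi|^2+\lambda|\phi|^4$, so that $m_h^2=-2\mu^2$.
Standard model loops with Euclidean momenta below $\Lambda$ shift
$\mu^2$ by $c_0\Lambda^2$, where
\begin{equation}
c_0=\frac{1}{16\pi^2}\left(\frac94g^2+\frac34g'^2+6\lambda-6y_t^2\right).
\label{c0}
\end{equation}
The shift is at most $\CF$ times $|\mu^2|$ if
\begin{equation}
\Lambda\le\LF\equiv m_h\sqrt{\frac{\CF}{2|c_0|}}\,.
\label{LF}
\end{equation}
The leading logarithms are included by evaluating the couplings at the
scale of the new physics~\cite{km}. Near $2\tev$ they are approximately
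$y_t=0.83$, $\lambda=0.09$, $g=0.64$ and $g'=0.36$~\cite{buttazzo}.
This gives $c_0\simeq-0.016$ and $\LF\simeq0.7\sqrt{\CF}\tev$, or
$2.2\tev$ for $\CF=10$. From here on, Eq.~(\ref{LF}) serves only as the
definition of $\LF$.

\subsection{Heavy Thresholds}

Now add any finite set of heavy particles. Let $\phi$ be a real Higgs
background, and let the heavy scalars sit at their tree-level minimum
for each $\phi$. Momenta below $k$ generate the potential~\cite{cw}
\begin{equation}
V_1=\frac1{32\pi^2}\int_0^{k^2}x\,dx\,
\sum_\alpha n_\alpha\log\left(x+m_\alpha^2(\phi)\right),
\label{V1}
\end{equation}
where $n_\alpha=1,-2,3$ for real scalars, Weyl fermions and vectors in
Landau gauge. We set $\mu^2=0$ inside the loop, since its effects there
are small compared with those of the heavy masses.

The $m_\alpha^2$ are eigenvalues of Hermitian matrices analytic in
$\phi$, so they have expansions
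$m_\alpha^2=m_\alpha^2(0)+\xi_\alpha\phi+\eta_\alpha\phi^2+\cdots$.
The states with $m_\alpha(0)=0$ reproduce $c_0$. For each distinct
nonzero mass $M$ we define
\begin{equation}
a_M=\frac1{32\pi^2}\sum_{m_\alpha(0)=M}n_\alpha\eta_\alpha,\qquad
b_M=\frac1{64\pi^2}\sum_{m_\alpha(0)=M}n_\alpha\xi_\alpha^2 .
\end{equation}
The coefficient of $\phi^2$ in Eq.~(\ref{V1}) is then
\begin{equation}
\delta\mu^2(k)=\int_0^{k^2}\Phi(x)\,dx,\qquad
\Phi(x)=c_0+\sum_M\left[\frac{a_Mx}{x+M^2}-\frac{b_Mx}{(x+M^2)^2}\right].
\label{Phi}
\end{equation}
The quadratic divergence of the full theory has the coefficient
\begin{equation}
c_\infty=c_0+\sum_Ma_M .
\end{equation}

The $a_M$ contain all mixing effects and may have either sign. A
nonzero $b_M$ occurs only when degenerate states mix at first order in
$\phi$. Levels with $a_M=b_M=0$ play no role and are discarded. We list
the others as $M_1\le\dots\le M_n$, entering a level twice if
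$b_M\ne0$. These are the masses of the new particles, up to electroweak
breaking and loop corrections.

Some care is needed in defining the tuning of such a theory. The net
correction alone cannot constrain the masses, because it is linear in
the $a_M$ and can be adjusted to vanish for any spectrum. That
adjustment is a cancellation between the contributions of different
scales, which is what a measure of tuning should detect. We will
therefore follow the mass parameter from scale to scale and record how
far it moves. Cancellations between different particles at the same
scale, such as those enforced by a symmetry, cost nothing.

\section{The Running Mass}
\label{sec:run}

We first use dimensional regularization, in the $\overline{\rm DR}$
form, so that power divergences never appear. The potential is
$(64\pi^2)^{-1}\sum_\alpha n_\alpha m_\alpha^4
[\log(m_\alpha^2/Q^2)-\frac32]$. A level $M$ contributes
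\begin{equation}
a_MM^2\left(\log\frac{M^2}{Q^2}-1\right)+b_M\log\frac{M^2}{Q^2}
=-r_M\log\frac{eQ^2}{M^2}+b_M
\end{equation}
to its $\phi^2$ coefficient, where $r_M=a_MM^2+b_M$. We integrate out
each level at $Q^2=M^2/e$. This is the unique choice for which the
running mass is continuous at a threshold with $b_M=0$. Requiring each
effective theory to reproduce the low-energy $\mu^2$ gives
\begin{equation}
\mu^2(Q)=\mu^2+\Delta(eQ^2),\qquad
\Delta(s)=\sum_{M^2\le s}\left[r_M\log\frac{s}{M^2}-b_M\right].
\label{Delta}
\end{equation}
Between thresholds, $d\Delta/d\log s$ is the beta function
$\beta(s)=\sum_{M^2\le s}r_M$. We define
\begin{equation}
\CF_{\rm run}=\frac{2}{m_h^2}\,\sup_{Q\le M_n}\left|\mu^2(Q)-\mu^2\right| .
\end{equation}
Running above the heaviest mass is not counted.

Equation~(\ref{Delta}) makes no reference to $c_0$. Nevertheless,
\begin{equation}
\CF_{\rm run}\ge\frac{2\,|c_\infty-c_0|\,M_1^2}{m_h^2}
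\label{runbound}
\end{equation}
for every spectrum and all couplings.

To prove this, note that a single level contributes
$(r_M-b_M)/M^2=a_M$ to $\int\Delta(s)\,ds/s^2$. Summing over levels
gives the sum rule
\begin{equation}
c_\infty-c_0=\int\frac{d\Delta(s)}{s}
=\int_{M_1^2}^\infty\frac{ds}{s^2}\,\Delta(s).
\label{sumrule}
\end{equation}
Above $M_n^2$ the function $\Delta$ is linear in $\log s$, so that part
of the integral can be done:
\begin{equation}
(c_\infty-c_0)M_1^2=\int_{M_1^2}^{M_n^2}\frac{M_1^2\,ds}{s^2}\,\Delta(s)
+\frac{M_1^2}{M_n^2}\,\Delta(eM_n^2).
\label{average}
\end{equation}
The weights on the right are positive and add up to one. Thus
$(c_\infty-c_0)M_1^2$ is an average of $\mu^2(Q)-\mu^2$ over scales
$Q\le M_n$, and Eq.~(\ref{runbound}) follows.

In particular, if the new particles cancel the quadratic divergence and
$\CF_{\rm run}\le\CF$, then
\begin{equation}
M_1\le\LF .
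\label{main1}
\end{equation}
This is the bound of Ref.~\cite{km}, with the same coefficient, for the
mass of a particle. If the cancellation is incomplete and the remainder
is held to the same tolerance, $|c_\infty|\Lambda^2\le\CF m_h^2/2$,
then $|c_0|\le|c_\infty-c_0|+|c_\infty|$ gives
\begin{equation}
\frac1{\LF^2}\le\frac1{M_1^2}+\frac1{\Lambda^2}\,.
\end{equation}
When all $b_M$ vanish there is also a version that does not depend on
the matching convention. Equation~(\ref{sumrule}) then reads
$c_\infty-c_0=\int\beta\,ds/s^2$, so one of the effective theories has
$|\beta|\ge|c_\infty-c_0|M_1^2$.

Equality in Eq.~(\ref{main1}) is reached at weak coupling. Take a
vector-like lepton doublet and a vector-like charged singlet, both of
mass $M$, with the same Yukawa coupling $y$ for both chiralities. The
charged Dirac masses are $M\pm y\phi$. Add $N_s$ real singlet scalars
with $m^2=M^2+\kappa\phi^2$. Then
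\begin{equation}
a_M=\frac{N_s\kappa-8y^2}{32\pi^2},\qquad b_M=-\frac{y^2M^2}{2\pi^2}.
\end{equation}
Choose $y^2=2\pi^2|c_0|\simeq0.3$ and $N_s\kappa=24y^2$. Then
$c_\infty=r_M=0$, and $\Delta=|c_0|M^2$ everywhere above the threshold.

Two further consequences hold for $c_\infty=0$ and the physical sign
$c_0<0$. First, Eq.~(\ref{average}) fixes the direction of the running:
at some scale, $\mu^2(Q)\ge|c_0|M_1^2-m_h^2/2$. If all the new
particles are heavier than about $0.7\tev$, the running mass parameter
must be positive there. In this sense electroweak symmetry breaking is
radiative in every such theory.

Second, the bound cannot be met by adding a light particle that barely
couples. For a scale $E<M_n$ between thresholds, the argument leading
to Eq.~(\ref{average}) shows that $E^2\int_{E^2}^\infty d\Delta/s$ is
an average of $\Delta(s)-\Delta(E^2)$. It is therefore at most
$\CF m_h^2$. Subtracting this part from the sum rule leaves
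\begin{equation}
\sum_{M<E}\left(a_M-\frac{r_M}{E^2}\right)
\ge|c_0|\left(1-\frac{2\LF^2}{E^2}\right).
\end{equation}
The states below a few times $\LF$ must together couple to the Higgs
with a strength comparable to $|c_0|$.

\section{Fine-Tuning with a Cutoff}
\label{sec:cut}

We now return to the momentum cutoff, keeping the heavy particles in
the loop. Let $\Lambda$ be the cutoff of the full theory. We measure
the tuning by the largest contribution of any momentum shell,
\begin{equation}
\CF_{\rm cut}=\frac2{m_h^2}\,\sup_{0\le k_1,k_2\le\Lambda}
\left|\delta\mu^2(k_2)-\delta\mu^2(k_1)\right| .
\end{equation}
With no new particles this is the measure of Ref.~\cite{km}. In general
it lies between one and two times the largest value taken by that
measure for cutoffs up to $\Lambda$.

Our result is that $\CF_{\rm cut}\le\CF$ implies
\begin{equation}
\frac1{\LF}\le\frac1\Lambda+\sum_{i=1}^n\epsilon_i,\qquad
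\epsilon_i=\sqrt{\frac1{M_i^2}+\frac1{\Lambda^2}}\,.
\label{main2}
\end{equation}
No cancellation of divergences is assumed, and for $n=0$ we recover
Eq.~(\ref{LF}). Call the theory finite if $c_\infty=0$ and
$\sum_Mr_M=0$. We may then take $\Lambda=\infty$, and the heaviest mass
drops out:
\begin{equation}
\frac1{\LF}\le\sum_{i=1}^{n-1}\frac1{M_i}\,.
\label{main3}
\end{equation}

There is also a converse. For any distinct masses $M_1<\dots<M_n$,
there are couplings for which $\CF=\CF_{\rm cut}$ satisfies
\begin{equation}
\frac1{\LF}\ge\frac2\Lambda+\sum_{i=2}^n\epsilon_i,
\qquad\mbox{or, in a finite theory with $n\ge2$,}\qquad
\frac1{\LF}\ge\sum_{i=2}^{n}\frac1{M_i}\,.
\label{converse}
\end{equation}
The least tuning allowed by a spectrum is thus determined up to one
term in the sum.

\subsection{The Sum of Inverse Masses}

Integrating Eq.~(\ref{Phi}), a level $M$ contributes
$a_Mk^2-r_M\log(1+k^2/M^2)+b_Mk^2/(k^2+M^2)$ to $\delta\mu^2(k)$.
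Comparison with Eq.~(\ref{Delta}) gives
\begin{equation}
\delta\mu^2(k)=c_\infty k^2-\int\frac{k^2}{k^2+s}\,d\Delta(s).
\label{stieltjes}
\end{equation}
The cutoff therefore sees a smoothed version of the running mass.
Smoothing can hide oscillations of $\Delta$, which is why
Eq.~(\ref{main3}) allows heavier particles than Eq.~(\ref{main1}).

Set $y=1/k^2-1/\Lambda^2$, which ranges over $[0,\infty]$, and
$t=1/s+1/\Lambda^2$. Then
\begin{equation}
\delta\mu^2=q(y)\equiv\int\frac{d\rho(t)}{y+t},\qquad\int d\rho=c_0,
\label{q}
\end{equation}
where the second equality is the sum rule. The signed measure $\rho$
is supported on $[1/\Lambda^2,\epsilon_1^2]$. It has the constant
density $-\beta$ on each interval between thresholds, a point mass
$b_M/M^2$ at each threshold, and a point mass $c_\infty$ at
$t=1/\Lambda^2$. Write $\osc q$ for the difference between the maximum
and the minimum of $q$ on $[0,\infty]$. The condition
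$\CF_{\rm cut}\le\CF$ becomes $\osc q\le|c_0|\LF^2$.

We need the following inequality. For rational $q$ it is an endpoint
Markov inequality with prescribed poles, and the function $T$ used in
the proof is the corresponding Chebyshev rational
function~\cite{bez}. The passage to measures uses the sign comparison
familiar from the Markov moment problem~\cite{kn}.

\medskip\noindent{\bf Lemma.} {\it Let $t_1\ge\dots\ge t_N>t_{N+1}=0$.
Let $\rho=\rho_1+\dots+\rho_N$, where each $\rho_j$ is a finite measure
of one sign whose support lies in $[t_{j+1},t_j]$ and excludes $0$.
Then}
\begin{equation}
\left|\int d\rho\right|\le\sigma^2\osc q,\qquad
\sigma=\sum_{j=1}^N\sqrt{t_j}\,.
\label{lemma}
\end{equation}

\noindent{\it Proof.} We may assume $\int d\rho>0$. Merging neighboring
pieces of equal sign only removes terms from $\sigma$, so we may also
assume that the signs alternate. Suppose first that $\rho_1\ge0$.
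Define
\begin{equation}
\theta(y)=\sum_j\arctan\sqrt{\frac{t_j}{y}},\qquad
T(y)=\sin^2\theta(y)=
\frac{\left[{\rm Im}\prod_j(\sqrt y+i\sqrt{t_j})\right]^2}{\prod_j(y+t_j)}\,.
\label{T}
\end{equation}
The numerator is a polynomial in $y$ with leading term
$\sigma^2y^{N-1}$. As $y$ decreases from $\infty$ to $0$, the angle
$\theta$ increases from $0$ to $N\pi/2$. Hence there are points
$y_1>\dots>y_N=0$ with $\theta(y_j)=j\pi/2$. At these points $T=1$ for
odd $j$ and $T=0$ for even $j$.

Define weights $w_j$ by the partial fraction expansion
\begin{equation}
R(t)\equiv\prod_{j=1}^N\frac{t-t_j}{t+y_j}=1-\sum_{j=1}^N\frac{w_j}{t+y_j},
\qquad
w_j=-\frac{\prod_l(-y_j-t_l)}{\prod_{l\ne j}(y_l-y_j)}\,.
\end{equation}
The numerator of $w_j$ has $N$ negative factors and its denominator has
$N-j$, so $w_j$ has the sign $(-1)^{j+1}$. Expanding at large $t$ gives
$\sum_jw_j=\sum_j(t_j+y_j)>0$. We add the point $y_0=\infty$, where
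$q=0$, with the negative weight $w_0=-\sum_{j\ge1}w_j$.

The linear functional
\begin{equation}
L[f]=\lim_{y\to\infty}yf(y)-\sum_{j=1}^Nw_jf(y_j)
\end{equation}
takes the value $R(t)$ on $f=1/(y+t)$. Now $T$ is a linear combination
of the functions $1/(y+t_j)$, together with their $t$-derivatives where
several $t_j$ coincide. Since $R$ vanishes at each $t_j$ to the
corresponding order, $L[T]=0$. In other words,
\begin{equation}
\sum_{j\ {\rm odd}}w_j=\sigma^2 .
\end{equation}
The positive weights therefore add up to $\sigma^2$, and the negative
ones, including $w_0$, to $-\sigma^2$.

On $[t_{j+1},t_j]$ the function $R$ has the sign $(-1)^j$ or vanishes,
while $\rho_j$ has the sign $(-1)^{j+1}$. Hence
$L[q]=\int R\,d\rho\le0$, which means
\begin{equation}
\int d\rho\le\sum_{j=0}^Nw_jq(y_j)\le\sigma^2(\max q-\min q).
\end{equation}
If instead $\rho_1\le0$, then $N\ge2$, and we build $T$ and $R$ from
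$t_2,\dots,t_N$ alone. Now $R\ge0$ on $[t_2,t_1]$, so again
$R\,d\rho\le0$ everywhere. The inequality follows with a smaller
$\sigma$. \hfill$\square$

\medskip
To apply the lemma to Eq.~(\ref{q}), we list the pieces of $\rho$ in
order of decreasing $t$. Each level supplies its point mass, if
$b_M\ne0$, and then the interval below it. This gives one piece with
upper endpoint $\epsilon_i^2$ for each entry of the list
$M_1,\dots,M_n$. The last piece is the point mass at $1/\Lambda^2$.
The lemma then yields Eq.~(\ref{main2}). In a finite theory the last
interval and the last point mass both vanish, and we obtain
Eq.~(\ref{main3}).

The proof gives more, since pieces of equal sign can be merged. The
sums need only include the masses at which $\mu^2(Q)$ starts to move or
reverses direction. For example, a finite theory with monotonic running
obeys $M_1\le\LF$ in this measure as well, however many particles it
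contains.

The result also survives smoothing the edge of the cutoff. Take
$\Lambda$ finite and insert the factor $1-(x/k^2)^\gamma$, with
$\gamma>0$, in the integral of Eq.~(\ref{Phi}). Then $c_0$ and
$c_\infty$ are multiplied by $\gamma/(\gamma+1)$, and
Eq.~(\ref{stieltjes}) holds with
$\tilde\Delta(s)=\gamma\int_0^1\Delta(us)u^{\gamma-1}du$ in place of
$\Delta$. The function
$s^{\gamma+1}\tilde\Delta'(s)=\gamma\int_0^su^\gamma d\Delta(u)$
changes sign at most once on each monotonic stretch of $\Delta$, and
not at all on the first. Turning points can therefore only disappear or
move to higher masses. Equation~(\ref{main2}) continues to hold, with
$\LF$ computed from the rescaled $c_0$.

\subsection{Optimality}

We now prove Eq.~(\ref{converse}). Take distinct masses and $b_M=0$,
and for the moment let $c_0$ vary together with the $a_M$. Then
$c_\infty$ and the densities on the $n$ intervals
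$(\epsilon_{i+1}^2,\epsilon_i^2)$, with $\epsilon_{n+1}=1/\Lambda$, are
independent. The functions $q$ form a finite-dimensional space on which
$\osc q$ is a norm. Let $K$ be the maximum of $|\int d\rho|/\osc q$ on
this space. Rescaling a maximizer so that $\int d\rho$ equals the
physical $c_0$ gives couplings with $1/\LF^2=K$. It remains to bound
$K$ from below.

For any constant $C$ we have $|\int d\rho|\le2K\max|q+C|$. By the
Hahn--Banach and Riesz representation theorems, there is a signed
measure $w$ on $[0,\infty]$, with total mass zero and total variation
at most $2K$, such that $\int d\rho=\int q\,dw$ throughout our space.
The positive part of $w$ has mass at most $K$. The continuous function
\begin{equation}
R(t)=1-\int\frac{dw(y)}{y+t}
\end{equation}
then vanishes at $t=1/\Lambda^2$ and integrates to zero over each of
the $n$ intervals. So it has a zero inside each interval.

Build $T$ as in Eq.~(\ref{T}) from these $n+1$ distinct zeros, and let
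$\tilde\sigma$ be the sum of their square roots. Each partial fraction
of $T$ obeys $\lim yf=\int f\,dw$. Since $0\le T\le1$,
\begin{equation}
\tilde\sigma^2=\int T\,dw\le K .
\end{equation}
The zero in the $i$th interval exceeds $\epsilon_{i+1}^2$, so
$\tilde\sigma\ge2/\Lambda+\sum_{i=2}^n\epsilon_i$. This is the first
inequality in Eq.~(\ref{converse}). The second follows in the same way,
using only the first $n-1$ intervals.

Any set of $a_M$ can be realized in a stable, weakly coupled,
renormalizable theory. Introduce $n$ multiplets $S_i$, each made of
$N_s$ real singlets, with
\begin{equation}
V_0=\mu^2|\phi|^2+\sum_{i=1}^n\left[\frac12M_i^2S_i^2
+\frac\lambda n\left(|\phi|^2+\frac{n\kappa_i}{4\lambda}S_i^2\right)^2\right],
\qquad\kappa_i=\frac{32\pi^2a_{M_i}}{N_s}\,.
\end{equation}
The singlets have $m^2=M_i^2+\kappa_i\phi^2$, as required. The quartic
potential is a sum of squares, and the new loop expansion parameters,
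$\kappa_i$ and $N_s\kappa_i^2$, tend to zero at large $N_s$. These
couplings are chosen by hand. The models show only that the
inequalities cannot be strengthened without further assumptions.

In summary, a finite theory with $n$ masses obeys
\begin{equation}
M_1\le(n-1)\,\LF ,
\end{equation}
and the factor $n-1$ is approached as the masses come together.
Identifying the cutoff with the lightest mass is thus safe for two
masses, and can already fail by nearly a factor of two for three.
Separated masses gain much less. If $M_i\ge2^{i-1}M_1$, then
$M_1<2\LF$ for every $n$. For an evenly spaced tower, $M_i=iM_1$, the
largest possible $M_1/\LF$ is $\log n+O(1)$.

\subsection{Bounded Couplings}

A large gain also requires very large couplings. Define
\begin{equation}
A=\frac1{|c_0|}\left[|c_\infty|
+\sum_M\left(|a_M|+\frac{2|b_M|}{M^2}\right)\right],
\end{equation}
so that $\int|d\rho|\le A|c_0|$. In place of the rational function $R$
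we use, for any $\sigma>0$, the expansion
\begin{equation}
\frac{2\sigma/\sqrt t}{\sinh(2\sigma/\sqrt t)}
=1-\sum_{j=1}^\infty\frac{w_j}{t+y_j},\qquad
y_j=\frac{4\sigma^2}{\pi^2j^2},\qquad w_j=2(-1)^{j+1}y_j .
\end{equation}
This plays the role of the interpolation formula behind Bernstein's
inequality~\cite{boas}. As before, $\sum_{j\,{\rm odd}}w_j=\sigma^2$
and $\sum_jw_j>0$, so that $|\sum_jw_jq(y_j)|\le\sigma^2\osc q$. The
left side increases with $t$, and $t\le\epsilon_1^2$ on the support of
$\rho$. Integrating against $\rho$ and writing
$z=2\sigma/\epsilon_1$, we find
\begin{equation}
1\le\frac{z^2}{4}\,\epsilon_1^2\LF^2+A\,\frac{z}{\sinh z}
\qquad\mbox{for all }z>0 .
\label{coupl}
\end{equation}
This bound is independent of $n$. For $\Lambda\gg M_1$, taking $z=6$
gives $M_1<3.6\,\LF$ when $A\le10$, and taking $z=9$ gives
$M_1<5.2\,\LF$ when $A\le100$.

\section{The Supersymmetric and Composite Cases}

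Softly broken supersymmetry has $c_\infty=0$~\cite{gg}, so
Eq.~(\ref{main1}) applies to any such model, with or without a large
logarithm of the messenger scale. The derivation also applies
separately to any set of fields that does not mix with the rest. The
colored fields form such a set. Their contribution to the running mass
must reach $3y_t^2M_1^2/8\pi^2$, where $M_1$ is now the lightest new
colored mass. This remains true for any additional vector-like matter
and any soft terms.

Dirac gauginos provide a check. Consider a doublet coupled to an
$SU(2)$ gaugino of Dirac mass $m_D$, with a real adjoint scalar of mass
$m_S>m_D$. The correction is finite and equal to
$(3g^2/16\pi^2)\,m_D^2\log(m_S^2/m_D^2)$~\cite{fnw}. Thus
$\beta=-3g^2m_D^2/16\pi^2$ between the two thresholds, and the sum rule
gives
\begin{equation}
16\pi^2c_0=3g^2\left(1-\frac{m_D^2}{m_S^2}\right)
=\frac94g^2+6\cdot\frac{g^2}{8}\left(1-\frac{4m_D^2}{m_S^2}\right).
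\end{equation}
This is the $SU(2)$ part of Eq.~(\ref{c0}), including the known
suppression of the $D$-term quartic coupling.

In composite models one often meets a finite contribution whose
integrand $\Phi$ has a fixed sign. The largest shell is then the whole
integral, so we obtain a bound on the net correction, with no reference
to a regulator or a measure of tuning:
\begin{equation}
|\delta\mu^2(\infty)|\ge|c_0|\,\max\left\{
\Big(\sum_{i=1}^{n-1}\frac1{M_i}\Big)^{-2},\
\frac{M_1^2}{\lfloor n^2/4\rfloor}\right\}.
\label{net}
\end{equation}

The first entry is Eq.~(\ref{main3}). For the second, write
$\Phi=c_0P(x)/\prod_i(1+x/M_i^2)$, where $P\ge0$ for $x\ge0$, $P(0)=1$
and $\deg P\le n-2$. Replacing every $M_i$ by $M_1$ can only decrease
$|\Phi|$. With $u=1/(1+x/M_1^2)$ this gives
\begin{equation}
|\delta\mu^2(\infty)|\ge|c_0|M_1^2\int_0^1p(u)\,du ,
\end{equation}
where $p=u^{n-2}P$ is a polynomial in $u$ of degree at most $n-2$. It
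is nonnegative on $[0,1]$, and $p(1)=1$. Such a polynomial is
integrated exactly by the $m$-point Radau rule if $n=2m$, and by the
$m$-point Lobatto rule if $n=2m-1$~\cite{as}. Both rules have positive
weights, and their weights at $u=1$ are $1/m^2$ and $1/[m(m-1)]$
respectively. Hence $\int_0^1p\,du\ge1/\lfloor n^2/4\rfloor$, which is
an inequality of Luk\'acs~\cite{lukacs}. The constant is approached
when the masses come together and $p$ vanishes at all the other nodes.

As an application, Pomarol and Riva~\cite{pr} showed that in the
minimal composite Higgs model with decay constant $f$, at large $N$ and
weak mixing,
\begin{equation}
m_h^2\ge\frac{3m_t^2}{\pi^2f^2}\int_0^\infty dx
\left|\frac{M_t(x)}{M_t(0)}\right|^2 ,
\end{equation}
where $M_t$ is the top mass form factor. A single resonance of mass
$m_1$ gives their bound $m_h\ge\sqrt3\,m_tm_1/(\pi f)$. Suppose instead
that $M_t$ is a sum of $J$ simple poles, at masses $m_1<\dots<m_J$,
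with arbitrary residues. The integrand is then nonnegative and of the
form~(\ref{Phi}) with $n=2J$, so
\begin{equation}
m_h\ge\frac{\sqrt3\,m_t}{\pi f}\,\max\left\{\frac{m_1}{J},\
\Big(\sum_{j=1}^J\frac2{m_j}-\frac1{m_J}\Big)^{-1}\right\}.
\end{equation}
This extends their bound to any number of resonances.

\section{Conclusions}

We have replaced the naturalness bound on the cutoff of the standard
model by inequalities for the masses of a general weakly coupled
completion. If the quadratic divergence cancels, the running Higgs mass
parameter must rise by at least $|c_0|M_1^2$. A tuning of 10\% in this
parameter then requires a new particle below about $2.2\tev$, and a
tuning of 1\% requires one below about $7\tev$. With a momentum cutoff,
the same scales bound a sum of inverse masses, and that sum fixes the
least possible tuning up to one term. Closely spaced thresholds can
postpone the first particle, but only at the price of large couplings.
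For $A\le10$ and $\Lambda\gg M_1$, a tuning of 10\% still requires a
particle below about $8\tev$.

These statements concern theories described by Eq.~(\ref{V1}). The
leading standard model logarithms are included through $c_0$, but other
two-loop effects are not bounded. Our measures also treat a
cancellation between different scales as a tuning, and in this they
differ from the sensitivity to a chosen set of input
parameters~\cite{bg}. A model may offer a reason for such a
cancellation, as at a focus point~\cite{fmm}. In that case the
inequalities give the size of the cancellation which that reason has to
explain.

\end{document}
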